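\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\textup{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Extension and Indeterminacy of the Topological Abel-Jacobi Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
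Y. Zhang asked whether the topological Abel-Jacobi map of an odd-dimensional variety extends to Schnell's completion of the space of vanishing cycles, and studied the case of cubic threefolds. We treat all odd dimensions. The component of the map along a primitive class extends over every hyperplane section on which the class vanishes. For embeddings of large degree, it extends everywhere if and only if the class vanishes on all divisors, and blowing up the base makes no difference. The map extends for a general hypersurface. However, in every degree and odd dimension at least three, except for cubic threefolds, there is a smooth hypersurface for which no blow-up works. For cubic threefolds we determine exactly which blow-ups work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth complex projective variety $X\subseteq\PP^r$ of dimension $2n-1\ge 3$. A point $t$ of the dual space $P=(\PP^r)^*$ gives a hyperplane section $X_t$, which is smooth for $t$ in an open set $U$. The integral classes in $H_{2n-2}(X_t)$ that die in $X$ form a covering space $\T\to U$. One component $\T_v$ consists of the \textit{primitive vanishing cycles}, which are the monodromy translates of the vanishing sphere of a node. Zhao \cite{Zhao} constructed the \textit{topological Abel-Jacobi map}
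$$\Psi:\T\to J$$
to the primitive intermediate Jacobian of $X$. It is real analytic, and on algebraic classes it is the map of Griffiths.

By a \textit{completion} of $U$ we mean a smooth projective variety $\bar U$ with a birational morphism to $P$ that is an isomorphism over $U$. To each completion, Schnell \cite{Schnell} attaches a normal analytic space $\bar\T\to\bar U$ extending $\T\to U$ (cf. Appendix \ref{App_Schnell}). Let $\bar\T_v$ be the closure of $\T_v$. The following is \cite[Question 1.2]{Zhang}. Extensions are always required to be continuous.

\begin{question}\label{Question}
Does $\Psi$ extend to $\bar\T_v$, for $\bar U=P$ or for some other completion?
\end{question}

The main results of \cite{Zhang} concern cubic threefolds. There $\Psi$ extends over $P$ exactly when $X$ has no Eckardt point, and a blow-up of $P$ is proposed for the remaining cubics. The arguments depend on the fact that $\T_v$ is a finite cover, on which $\Psi$ is algebraic. We know of no earlier answer when the monodromy is infinite, as it is for threefolds of degree at least four in $\PP^4$.

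\subsection{An Extension Theorem}
A character of the real torus $J$ is an integral primitive class $\omega\in H^{2n-1}(X,\R)$. Write $\Psi_\omega:\T\to\R/\Z$ for its composition with $\Psi$. The map $\Psi$ extends if and only if every $\Psi_\omega$ does.

\begin{theorem}\label{Thm_Extension}
Let $\bar U$ be any completion and let $t_0\in P$. If $\omega$ restricts to zero in $H^{2n-1}(X_{t_0},\R)$, then $\Psi_\omega$ has a limit at every point of $\bar\T$ over $t_0$. In particular, if the primitive cohomology $H^{2n-1}_{\textup{prim}}(X,\R)$ restricts to zero on every hyperplane section, then $\Psi$ extends to $\bar\T$.
\end{theorem}

The theorem covers all components of $\T$, and $X_{t_0}$ may have arbitrary singularities, including multiple components. The proof also computes the limit (cf. Remark \ref{Rem_Value}).

\subsection{Embeddings of Large Degree}
When the embedding is sufficiently positive, the converse holds and Question \ref{Question} has a complete answer.

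\begin{theorem}\label{Thm_Large}
For every $X$ there is $d_0$ with the following property. Embed $X$ by $|\cO_X(d)|$ with $d\ge d_0$, and let $\bar U$ be any completion. Then the following are equivalent for an integral primitive class $\omega$.
\begin{itemize}
\item[(1)] $\Psi_\omega$ extends to $\bar\T$.
\item[(2)] $\Psi_\omega$ extends to $\bar\T_v$.
\item[(3)] $\omega$ restricts to zero on every divisor of $X$.
\end{itemize}
\end{theorem}

Equivalently, the smallest subtorus of $J$ modulo which $\Psi$ extends is the one spanned by the homology classes supported on divisors. This is the subtorus that the generalized Hodge conjecture in coniveau one describes. If it is nonzero, no blow-up of $P$ removes the indeterminacy.

\subsection{Hypersurfaces}
For hypersurfaces with their given embedding, both behaviors occur.

\begin{theorem}\label{Thm_Hyp}
Consider smooth hypersurfaces $X\subseteq\PP^{2n}$ of degree $d$, where $n\ge2$ and $d\ge3$.
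\begin{itemize}
\item[(1)] If $X$ is general, or if the Hodge structure $H^{2n-1}(X,\Q)$ is simple, then $\Psi$ extends to $\bar\T$ for every completion, including $P$.
\item[(2)] If $(n,d)\ne(2,3)$, there is an $X$ such that $\Psi$ does not extend to $\bar\T_v$ for any completion.
\end{itemize}
\end{theorem}

Part (1) carries the extension statement of \cite[Theorem 1.7]{Zhang} from general cubic threefolds to all degrees and all odd dimensions. The exception in (2) is necessary, by the next theorem.

\subsection{Cubic Threefolds}
Here the monodromy is finite, so we may allow $\bar U$ to be normal and take for $\bar\T$ its normalization in $\T$. Let $e$ be an Eckardt point. Choose affine coordinates $(a_0,a_1,a_2,a_3)$ on $P$, centered at the tangent hyperplane at $e$, such that $a_0=0$ defines the hyperplanes through $e$. Let $\hat P\to P$ be the weighted blow-up with weights $(3,2,2,2)$ at all these points.

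\begin{theorem}\label{Thm_Cubic}
Let $X$ be a smooth cubic threefold and $\bar U$ a normal completion. Then $\Psi$ extends to $\bar\T_v$ if and only if $\bar U\to P$ factors through $\hat P$. In that case it extends to all of $\bar\T$.
\end{theorem}

The ordinary blow-up of these points does not factor through $\hat P$. So Theorem \ref{Thm_Cubic} also corrects \cite[Theorem 1.9(3)]{Zhang}, which uses the ordinary blow-up (cf. Remark \ref{Rem_Correction}).

\subsection{Related Work}
The idea of detecting a cycle through a singular hypersurface that contains it is due to Thomas \cite{Thomas}. It underlies the work of Green and Griffiths \cite{GG} and of Brosnan, Fang, Nie and Pearlstein \cite{BFNP} on singularities of normal functions, which Kerr and Pearlstein \cite{KP} extended to the generalized Hodge conjecture. Theorem \ref{Thm_Large} is in the same spirit. Brosnan and Pearlstein \cite{BP} computed the limit of the Deligne splitting of a normal function along a curve, and Lemma \ref{Lemma_Arc} is a variant of their result. That such limits can depend on the direction of approach is observed in \cite{BP} and \cite{HP}.

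We do not give an explicit $d_0$. For a fixed embedding of small degree, we obtain a necessary and sufficient condition only in the case of cubic threefolds.

\subsection*{Outline}
Section \ref{Sec_Prelim} recalls the definition of $\Psi$. In Section \ref{Sec_Extension} we take limits of harmonic forms and prove Theorem \ref{Thm_Extension}. Section \ref{Sec_Obstruction} constructs an obstruction that survives all blow-ups. Sections \ref{Sec_Large}, \ref{Sec_Hyp} and \ref{Sec_Cubic} prove Theorems \ref{Thm_Large}, \ref{Thm_Hyp} and \ref{Thm_Cubic}. The two appendices contain what we need about monodromy and about Schnell's completion.

\section{Preliminaries}\label{Sec_Prelim}

Put $m=2n-2$, and let $h$ be the hyperplane class. Coefficients are real unless indicated otherwise. Let $H\subseteq H^{2n-1}(X)$ be the primitive part. It is the kernel of restriction to any smooth member of $|\cO_X(a)|$, for any $a\ge1$. We represent $\omega\in H$ by its harmonic form, so that $d\omega=d^c\omega=0$.

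For $t\in U$, let $\V_t=\ker(H_m(X_t)\to H_m(X))$. Poincar\'e duality identifies it with the vanishing cohomology. It carries the intersection form, the Weil operator $C$, and the Hodge norm $\|\alpha\|^2=|(\alpha,C\alpha)|$.

\subsection{The Topological Abel-Jacobi Map}
Let $S$ be a compact K\"ahler manifold, $\eta$ an $m$-form on $S$ with $dd^c\eta=0$, and $\tau\in H_m(S)$. Represent $\tau$ by a current $T$ with $dT=d^cT=0$, and put
$$\ell(\eta,\tau)=T(\eta).$$
By the $dd^c$-lemma for currents, this does not depend on $T$. Consequently
\begin{equation}\label{eqn_functorial}
\ell(g^*\eta,\tau)=\ell(\eta,g_*\tau)
\end{equation}
for every holomorphic map $g$ of compact K\"ahler manifolds.

Let $\omega\in H$, $t\in U$ and $\Gamma\in H_{2n-1}(X,X_t)$. Choose $\eta$ with $d\eta=\omega|_{X_t}$. Then $dd^c\eta=0$, and we set
\begin{equation}\label{eqn_psi}
\psi_\omega(\Gamma)=\int_\Gamma\omega-\int_{\partial\Gamma}\eta+\ell(\eta,\partial\Gamma).
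\end{equation}
Adding a closed form to $\eta$ does not change the value. If $\eta$ is chosen $d^c$-exact, the last term vanishes and \eqref{eqn_psi} is Zhao's formula. There is also an exact sequence of mixed Hodge structures
\begin{equation}\label{eqn_ext}
0\to\V_t\to H^{2n-1}(X,X_t)\to H\to0.
\end{equation}
A class $\omega$ of type $(p,q)$ has a unique lift $s_t\omega\in F^p\cap\overline{F^q}$. With $s_t$ extended linearly, one has $\psi_\omega(\Gamma)=\langle s_t\omega,\Gamma\rangle$ by \cite{ZhangMHS}.

We take the lattice $\V_{t,\Z}$ modulo torsion. Accordingly, we call $\omega$ \textit{integral} if $\psi_\omega(\Gamma)\in\Z$ for every integral $\Gamma$ with torsion boundary, and $J$ is the torus with these characters. This convention changes $J$ at most by an isogeny. The topological Abel-Jacobi map is given by
$$\Psi_\omega(\partial\Gamma)=\psi_\omega(\Gamma)\bmod\Z.$$

\subsection{Standard Facts}
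Let $Y$ be a projective variety, possibly reducible. Let $Y_0\to Y$ and $Y_1\to Y_0\times_YY_0$ be surjections from smooth projective varieties. We use two results of Deligne \cite[\S8.2]{Deligne}.
\begin{itemize}
\item[(D1)] If $Y$ lies in a smooth projective variety $M$, then a class on $M$ that vanishes on $Y_0$ vanishes on $Y$.
\item[(D2)] The sequence $H_k(Y_1)\to H_k(Y_0)\to H_k(Y)$ is exact, where the first map is the difference of the two projections.
\end{itemize}
We also need the norm estimates for a polarized integral variation of Hodge structure.
\begin{itemize}
\item[(N1)] On the complement of a normal crossing divisor, a single-valued flat section has bounded Hodge norm near each point of the divisor \cite[Theorem 5.21]{CKS}.
\item[(N2)] On a punctured disk with unipotent monodromy, a section of the canonical extension has Hodge norm bounded by a power of $|\log|t||$ \cite[\S6]{Schmid}.
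\end{itemize}
Finally, a connected normal analytic space stays connected when a nowhere dense analytic subset is removed. We refer to this as \textit{connectedness}.

\section{Extension of the Topological Abel-Jacobi Map}\label{Sec_Extension}

Fix $t_0\in P$ and put $Y=X_{t_0}$. Let $O\subseteq X$ be an open neighborhood that deformation retracts onto $Y$. For $t$ near $t_0$ we have $X_t\subseteq O$, and hence a specialization map $\V_t\to H_m(O)=H_m(Y)$.

Choose a projective resolution $\mu:\tilde X\to X$ such that $\mu^*Y=\sum m_iD_i$ has simple normal crossing support, and fix a K\"ahler form $\kappa$ on $\tilde X$. Put $Y_0=\bigsqcup D_i$, with its map $\iota:Y_0\to Y$. For $t$ in a dense Zariski open set $U'\subseteq U$, the divisor $\tilde X_t=\mu^*X_t$ is smooth and birational to $X_t$. For $\alpha\in\V_t$, let $a(\alpha)$ be the $\kappa$-harmonic form on $\tilde X_t$ that represents $\mu^*\alpha$.

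\subsection{Limits of Harmonic Forms}

\begin{lemma}\label{Lemma_Norm}
For $t\in U'$ and $\alpha\in\V_t$, the $L^2$ norm of $a(\alpha)$ equals $\|\alpha\|$.
\end{lemma}

\begin{proof}
The map $\mu^*$ preserves the intersection form and commutes with $C$. By the Hodge-Riemann relations, it suffices to show that $\kappa\cup\mu^*\alpha=0$. This condition is invariant under parallel transport in $U'$.

The space $\V_t$ is spanned by the vanishing cycles of a general Lefschetz pencil \cite[Lemma 2.26]{Voisin}. The nodes of such a pencil lie where $\mu$ is an isomorphism. So, after transport, each vanishing cycle is represented by a sphere in a small ball of $\tilde X$. Since $\kappa$ is exact on that ball, the cup product vanishes.
\end{proof}

\begin{proposition}\label{Prop_Limit}
Let $t_j\to t_0$ in $U'$, and let $\alpha_j\in\V_{t_j}$ have bounded Hodge norm. After passing to a subsequence, there is an $L^2$ form $\tau$ on $Y_0$, with $d\tau=d^c\tau=0$ as currents, such that
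$$\int_{\tilde X_{t_j}}\theta\wedge a(\alpha_j)\longrightarrow\int_{Y_0}\theta\wedge\tau$$
for every smooth $m$-form $\theta$ on $\tilde X$.
\end{proposition}

\begin{proof}
We first show that, as $t\to t_0$,
\begin{equation}\label{eqn_L2}
\|\theta\|^2_{L^2(\tilde X_t)}\longrightarrow\sum m_i\|\theta\|^2_{L^2(D_i)},
\end{equation}
where $\theta$ is pulled back to each hypersurface. By the Poincar\'e-Lelong formula, $[\tilde X_t]\to\sum m_i[D_i]$ as currents. Use the tangent spaces of $\tilde X_t$ to lift its volume measure to the compact bundle of complex hyperplanes in $T\tilde X$. Let $\sigma$ be a weak limit of these lifts. It projects to $\sum m_i\textup{vol}_{D_i}$, so it has no mass over the intersections $D_i\cap D_k$.

Away from these intersections, let $z$ be a local equation of $D_i$ and $\chi\ge0$ a cutoff function. For a constant $c>0$,
$$\int\chi\,\big|dz|_T\big|^2\,d\sigma(T)=c\lim\int_{\tilde X_t}\chi\, i\,dz\wedge d\bar z\wedge\kappa^{m-1}=0.$$
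So $\sigma$ is carried by the tangent spaces of the $D_i$, and this determines it. Integrating the continuous function $T\mapsto\big|\theta|_T\big|^2$ gives \eqref{eqn_L2}.

By Lemma \ref{Lemma_Norm}, the currents $\theta\mapsto\int\theta\wedge a(\alpha_j)$ have bounded mass. So a subsequence converges to a current $T_\infty$, which is $d$-closed and $d^c$-closed. The Cauchy-Schwarz inequality and \eqref{eqn_L2} give $|T_\infty(\theta)|\le\textup{const}\cdot\|\theta\|_{L^2(Y_0)}$. Hence $T_\infty(\theta)=\int_{Y_0}\theta\wedge\tau$ for an $L^2$ form $\tau$.

On $D_i$, the form $\tau$ is $d$-closed and $d^c$-closed away from the divisor $\bigcup_{k\ne i}D_i\cap D_k$. Take cutoff functions $\chi_\varepsilon$ that vanish near this divisor, equal $1$ outside its $\varepsilon$-neighborhood, and satisfy $|d\chi_\varepsilon|=O(1/\varepsilon)$. The norms $\|d\chi_\varepsilon\|_{L^2}$ are bounded, while the $L^2$ norm of $\tau$ on the support of $d\chi_\varepsilon$ tends to zero. So $d\chi_\varepsilon\wedge\tau$ and $d^c\chi_\varepsilon\wedge\tau$ tend to zero in $L^1$. Therefore $d\tau=d^c\tau=0$ on all of $D_i$.
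\end{proof}

\begin{corollary}\label{Cor_Limit}
Let $\theta$ be an $m$-form on $O$ with $dd^c\theta=0$. Let $t_j\to t_0$ in $U$, and let $\alpha_j\in\V_{t_j}$ have bounded norm and a fixed specialization $\alpha_0\in H_m(Y)$. Then $\alpha_0=\iota_*\tau$ for some $\tau\in H_m(Y_0)$, and for any such $\tau$,
$$\ell(\theta|_{X_{t_j}},\alpha_j)\longrightarrow\ell(\iota^*\theta,\tau).$$
\end{corollary}

\begin{proof}
The two maps $Y_1\to Y_0$ have the same composition with $\iota$. So by \eqref{eqn_functorial} and (D2), the number $\ell(\iota^*\theta,\tau)$ depends only on $\iota_*\tau$.

By continuity we may assume $t_j\in U'$. Then $\ell(\theta|_{X_{t_j}},\alpha_j)=\int\mu^*\theta\wedge a(\alpha_j)$ by \eqref{eqn_functorial}. Apply Proposition \ref{Prop_Limit} to any subsequence. Testing against closed forms on $O$ shows that the resulting $\tau$ satisfies $\iota_*\tau=\alpha_0$. Testing against $\theta$ gives the limit $\ell(\iota^*\theta,\tau)$, which is the same for all subsequences.
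\end{proof}

\subsection{Proof of Theorem \ref{Thm_Extension}}
Since $\omega$ vanishes on $Y$, we have $\omega=d\theta$ on $O$, and $dd^c\theta=0$. Let $x\in\bar\T$ lie over $t_0$, and let $W$ be a small connected neighborhood of $x$. Then $W\cap\T$ is connected, and the Hodge norm is bounded on it by Lemma \ref{Lemma_Schnell}(1). For $\alpha=\partial\Gamma\in W\cap\T$, formula \eqref{eqn_psi} reads
\begin{equation}\label{eqn_value}
\Psi_\omega(\alpha)=\Big(\int_\Gamma\omega-\int_{\partial\Gamma}\theta\Big)+\ell(\theta|_{X_t},\alpha)\mod\Z.
\end{equation}
The bracket is the pairing of $\Gamma$ with the class $(\omega,\theta)\in H^{2n-1}(X,O)$. Modulo $\Z$, it is a locally constant function of $\alpha$, hence constant on $W\cap\T$. For the same reason the specialization of $\alpha$ is constant. By Corollary \ref{Cor_Limit}, the last term converges as $\alpha\to x$. Finally, a continuous map on $\T$ with a limit at every boundary point extends continuously to $\bar\T$. \qed

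\begin{remark}\label{Rem_Value}
Suppose that the integral cycles near $x$ specialize to an algebraic cycle $Z$ on $Y$. The bracket in \eqref{eqn_value} is then $\int_{\Gamma'}\omega-\int_Z\theta$, where $\partial\Gamma'=Z$. We may represent $\tau$ by an algebraic $\Q$-cycle on $Y_0$ lifting $Z$, so the last term tends to $\int_Z\theta$. Thus the boundary value is $\int_{\Gamma'}\omega$, which is the Griffiths Abel-Jacobi invariant of $Z$ evaluated on $\omega$.
\end{remark}

\section{An Obstruction to Extension}\label{Sec_Obstruction}

We keep the notation $Y=X_{t_0}$.

\begin{definition}
A \textit{cap} on $Y$ is an integral $(2n-1)$-chain $G$ in $Y$ whose boundary $\beta$ lies in the smooth locus of the scheme $Y$.
\end{definition}

Near $\beta$, the sections $X_t$ form a trivial family of manifolds, for $t$ in a small ball $B$ around $t_0$. So $G$ has a small deformation with boundary on $X_t$, and all such deformations have the same class $G_t\in H_{2n-1}(X,X_t)$. Over $B\cap U$, the classes $G_t$ and $\beta_t=\partial G_t$ are flat and single-valued. For an integral $\omega\in H$, put
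$$\psi(t)=\psi_\omega(G_t)\in\R,\qquad t\in B\cap U.$$
This function is a continuous lift of $\Psi_\omega(\beta_t)$.

\begin{lemma}\label{Lemma_Cap}
As $t\to t_0$ we have $\|\beta_t\|\to0$. If $\omega|_Y=0$, then also $\psi(t)\to0$.
\end{lemma}

\begin{proof}
The cycle $\beta$ defines a compactly supported cohomology class on the smooth locus of $Y$, and so a class in $H^m(Y)=H^m(O)$. Represent it by a closed form $b$ on $O$. Then $b|_{X_t}$ represents $\beta_t$. The volume of $X_t$ is constant, so $\|\beta_t\|\le\|b\|_{L^2(X_t)}$ is bounded.

Take a sequence $t_j\to t_0$ in $U'$, and let $\tau$ be given by Proposition \ref{Prop_Limit}. Along the subsequence,
$$\|\beta_{t_j}\|^2=\Big|\int\mu^*b\wedge Ca(\beta_{t_j})\Big|\longrightarrow\big|\langle b,\iota_*C\tau\rangle\big|.$$
Since $\beta$ bounds in $Y$, we have $\iota_*\tau=0$. The map $\iota_*$ is a morphism of mixed Hodge structures, so its kernel is stable under $C$. Hence the limit is zero, which proves the first claim.

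If $\omega=d\theta$ on $O$, use $\eta=\theta|_{X_t}$ in \eqref{eqn_psi}. The first two terms cancel, because $G_t$ lies in $O$. The last tends to zero by Corollary \ref{Cor_Limit}.
\end{proof}

\subsection{Limits Along Curves}

\begin{lemma}\label{Lemma_Arc}
Let $\Delta\to P$ be a germ of an algebraic curve that sends $0$ to $t_0$ and $\Delta^*$ into $U$. Along $\Delta^*$, the function $\psi$ tends to a rational number. If $\tilde\omega\in H^{2n-1}(X,X_t)$ is any flat single-valued lift of $\omega$ over $\Delta^*$, this number is $\langle\tilde\omega,G_t\rangle$.
\end{lemma}

\begin{proof}
After a finite base change, the monodromy is unipotent, with logarithm $N$. The variation \eqref{eqn_ext} is admissible \cite{SZ}. So its Hodge bundles extend to subbundles of the canonical extension, and there is an exact sequence of limit mixed Hodge structures
$$0\to V_\infty\to E_\infty\to H\to0.$$
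Here $N$ has type $(-1,-1)$, the quotient $H$ is pure of weight $m+1$, and $V_\infty$ carries the monodromy weight filtration centered at $m$. If $e\in W_{m+1}E_\infty$, then $Ne\in W_{m-1}V_\infty\subseteq NV_\infty$. Hence $\ker N\to H$ is a surjective morphism of rational mixed Hodge structures. In particular, $\omega$ has a rational flat single-valued lift.

We claim that $\|s_t\omega-\tilde\omega\|$ is bounded for every flat single-valued lift $\tilde\omega$. By (N1) the choice of lift does not matter, so we may treat each Hodge component $\omega'$ of $\omega$, of type $(p,q)$, separately. By strictness, $\omega'$ has a lift $e\in F^p\cap\ker N$. Extend $e$ to a holomorphic section $e_1(t)$ of $F^p$ that lifts $\omega'$. Then $e_1(t)-e$ is a section of the canonical extension of $\V$ that vanishes at $0$. Its norm tends to zero by (N2).

The same argument for $\overline{\omega'}$ gives a lift $e_2(t)\in\overline{F^q}$ of $\omega'$ that approaches a flat single-valued lift. By (N1), $\|e_1(t)-e_2(t)\|$ is bounded. The decomposition $\V_{t,\C}=F^p\oplus\overline{F^q}$ is orthogonal, and $s_t\omega'$ is $e_1(t)$ minus the $F^p$-component of $e_1(t)-e_2(t)$. This proves the claim.

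Now $|\psi(t)-\langle\tilde\omega,G_t\rangle|\le\|s_t\omega-\tilde\omega\|\,\|\beta_t\|$, which tends to zero by Lemma \ref{Lemma_Cap}.
\end{proof}

\subsection{The Criterion}

\begin{proposition}\label{Prop_Obstruction}
Let $G$ be a cap on $Y$ and $\omega$ an integral primitive class. Assume that
\begin{itemize}
\item[(1)] $\psi(t)$ has no limit as $t\to t_0$ in $U$;
\item[(2)] the smooth locus of $Y$ contains a cycle whose deformations $\delta_t$ are primitive vanishing cycles;
\item[(3)] the monodromy group has finite index in the orthogonal group of $\V_{t,\Z}$.
\end{itemize}
Then $\Psi_\omega$ does not extend to $\bar\T_v$ for any completion.
\end{proposition}

\begin{proof}
The classes $\delta_t$ are single-valued on $B\cap U$, so they have bounded norm by Lemma \ref{Lemma_Schnell}(1). Since $\|\beta_t\|\to0$, we get $(\delta_t,\beta_t)=(\beta_t,\beta_t)=0$. Thus $\delta_t$ and $\delta_t+\beta_t$ have the same square $\pm2$. The product of the two reflections in these classes fixes $\beta_t$ and sends $\delta_t$ to $\delta_t+2\beta_t$. By (3), a power of it is a monodromy transformation. So $\delta_t+M\beta_t$ is a primitive vanishing cycle for some $M>0$.

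Let $\pi:\bar U\to P$ be a completion, and suppose that $\Psi_\omega$ extends to $\bar\T_v$. By Lemma \ref{Lemma_Schnell}(2), the sections $\delta_t$ and $\delta_t+M\beta_t$ extend to maps $\pi^{-1}(B)\to\bar\T_v$. Subtracting their images under $\Psi_\omega$, we see that $M\psi\bmod\Z$ extends to $\pi^{-1}(B)$. By connectedness, the real function $\psi$ extends as well.

Every point of $\pi^{-1}(t_0)$ lies on an algebraic curve that meets $U$. So by Lemma \ref{Lemma_Arc}, the extension takes only rational values on $\pi^{-1}(t_0)$. This fiber is connected, so the extension is constant on it. As $\pi$ is proper, $\psi$ has a limit at $t_0$, contrary to (1).
\end{proof}

\section{Embeddings of Large Degree}\label{Sec_Large}

In this section we prove Theorem \ref{Thm_Large}. The implication (3)$\Rightarrow$(1) follows from Theorem \ref{Thm_Extension}, and (1)$\Rightarrow$(2) is clear. So we assume that (3) fails. We will find a hypersurface $Y$ carrying a cycle $\gamma$ with $\omega(\gamma)\ne0$, and cut $\gamma$ into two caps. Each cap will persist on a nearby hypersurface on which $\omega$ vanishes.

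\subsection{A Lefschetz Lemma}

\begin{lemma}\label{Lemma_Lefschetz}
Let $\Sigma\subseteq X$ be a closed subvariety, and let $\omega\in H$ satisfy $\omega|_\Sigma=0$. If a linear system $\mathfrak d\subseteq|\cO_X(d)|$ embeds $X\setminus\Sigma$, then $\omega$ vanishes on a general member $Y$ of $\mathfrak d$.
\end{lemma}

\begin{proof}
Put $X^\circ=X\setminus\Sigma$ and $Y^\circ=Y\setminus\Sigma$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the map $H_{2n-3}(Y^\circ)\to H_{2n-3}(X^\circ)$ is an isomorphism. By duality, the Gysin map
$$H_c^{2n-1}(Y^\circ)\to H_c^{2n+1}(X^\circ)(1)$$
is an isomorphism of mixed Hodge structures.

Lift $\omega$ to $\omega^\circ\in H_c^{2n-1}(X^\circ)$. The Gysin image of $\omega^\circ|_{Y^\circ}$ is a multiple of $h\cup\omega^\circ$. This class maps to $h\cup\omega=0$ on $X$. So it comes from $H^{2n}(\Sigma)$, which has weights at most $2n$. It follows that $\omega^\circ|_{Y^\circ}$, and hence $\omega|_Y$, lies in $W_{2n-2}$. Since $H^{2n-1}(X)$ is pure of weight $2n-1$, strictness gives $\omega|_Y=0$.
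\end{proof}

\subsection{Construction of the Hypersurface}
Let $\mathcal N^k\subseteq H_{2n-1}(X)$ be the span of the classes supported in codimension at least $k$. Then $\mathcal N^n=0$. Since (3) fails, there is $k$ with $1\le k\le n-1$ such that $\omega$ is nonzero on $\mathcal N^k$ and zero on $\mathcal N^{k+1}$. The construction below depends on $k$ but not on $\omega$, so one $d_0$ will serve for all $\omega$.

All of $\mathcal N^k$ is supported on one closed subset of codimension at least $k$. Take general sections $f_1,\dots,f_k$ of $\cO_X(a)$, $a\gg0$, vanishing on this subset. They define a reduced complete intersection $V$, and $\omega|_V\ne0$.

We use the factorizing resolution of Bravo and Villamayor \cite{BV} (see also \cite{Wlo}). It is a composition of blow-ups $\mu:\tilde X\to X$ with the following properties. It is an isomorphism outside $\textup{Sing}\,V$. The strict transform $\tilde V$ is smooth and has simple normal crossings with the exceptional divisor $R$. Finally, $I_V\cO_{\tilde X}=I_{\tilde V}\cdot\cO(-E)$ for an effective divisor $E$ supported in $R$.

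So the $f_i$ give sections $\tilde f_i$ of $ah-E$ that cut out $\tilde V$ transversally. The set $\Sigma=\mu(R)$ has codimension at least $k+1$, so $\omega|_\Sigma=0$. We identify $\tilde X\setminus R$ with $X\setminus\Sigma$.

Choose an effective divisor $E'$ supported on $R$ such that $-E'$ and $-E-E'$ are relatively very ample. For $d$ large, the divisors
$$A=(d-a)h-E',\qquad L=dh-E-E'$$
are very ample. Take general sections $\tilde g_1,\dots,\tilde g_k$ of $A$, and let $g_i$ be the corresponding sections of $\cO_X(d-a)$. Put
$$Y=\Big\{\sum f_ig_i=0\Big\}\subseteq X,\qquad \tilde y=\sum\tilde f_i\tilde g_i\in H^0(\tilde X,L),\qquad \tilde Z=\tilde V\cap\{\tilde g_1=\dots=\tilde g_k=0\}.$$
On $\tilde V\setminus\tilde Z$ we have $d\tilde y=\sum\tilde g_i\,d\tilde f_i\ne0$.

We make one further choice. Fix a point $p$ with $f_1(p)\ne0$. For $d$ large, $A$ separates $2$-jets at $p$, so for some special $\tilde g_i$ the hypersurface $\sum f_ig_i=0$ has a node at $p$. Take the general $\tilde g_i$ close to these. Then $Y$ is smooth near $p$ and contains a vanishing sphere of that node. By Lemmas \ref{Lemma_Node} and \ref{Lemma_Monodromy}, conditions (2) and (3) of Proposition \ref{Prop_Obstruction} hold for $d$ large.

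\begin{lemma}\label{Lemma_Cycle}
There is an integral $(2n-1)$-cycle $\gamma$ in $\tilde V\setminus(\tilde Z\cap R)$ with $\omega(\gamma)\ne0$.
\end{lemma}

\begin{proof}
Put $u=\mu^*\omega|_{\tilde V}$. It is nonzero by (D1). It vanishes on every divisor of $\tilde V$, because $\omega$ kills $\mathcal N^{k+1}$. Let $\lambda=c_1(A)$ and $e=2n-1-2k$, so that $\dim\tilde V=e+k$. By the hard Lefschetz theorem, $u=\lambda^k\xi$ with $\xi\in H^e(\tilde V)$. Since $u$ vanishes on a member of $|A|$, we have $\lambda u=0$, so $\xi$ is primitive. The Hodge-Riemann relations give $\int_{\tilde V}u\cup C\xi\ne0$.

Let $R_i$ be a component of $R\cap\tilde V$. Then $R_i\cap\tilde Z$ is a smooth complete intersection of dimension $e-1$ in $R_i$. By the Lefschetz theorem, the Gysin map $H^e(R_i\cap\tilde Z)\to H^{e+2k}(R_i)$ is injective. It sends the restriction of $\xi$ to $u|_{R_i}=0$. So by (D1), $\xi$ lies in
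$$K=\ker\big(H^e(\tilde V)\to H^e(\tilde Z\cap R)\big).$$
This kernel is a rational Hodge substructure, so it contains $C\xi$. Thus $u$ pairs nontrivially with $K$. By duality, $K$ is the image of $H^e(\tilde V,\tilde Z\cap R)=H_{2n-1}(\tilde V\setminus(\tilde Z\cap R))$.
\end{proof}

\subsection{Two Partial Smoothings}
The open sets $\tilde V\setminus R$ and $\tilde V\setminus\tilde Z$ cover the support of $\gamma$. After subdivision,
$$\gamma=G+G',\qquad G\subseteq\tilde V\setminus R,\quad G'\subseteq\tilde V\setminus\tilde Z.$$
The cycle $\partial G=-\partial G'$ lies in both open sets, hence in the smooth locus of $Y$. So $G$ and $\mu(G')$ are caps on $Y$, and their deformations satisfy
\begin{equation}\label{eqn_sum}
\psi_\omega(G_t)+\psi_\omega(G'_t)=\omega(\gamma)\ne0.
\end{equation}

First, move the $f_i$ slightly to sections $f_i'$ such that $\{f_1'=0\}$ is smooth. Then $\omega$ vanishes on $V'=\{f_1'=\dots=f_k'=0\}$, because it is primitive. The hypersurfaces $\sum f_i'g_i'=0$, with arbitrary $g_i'$ of degree $d-a$, form a linear system that embeds $X\setminus V'$. By Lemma \ref{Lemma_Lefschetz}, it has a member $X_{t_1}$ close to $Y$ on which $\omega$ vanishes. The $f_i$ have independent differentials along the compact chain $G$. So $G$ deforms to a chain in $V'$, which is a cap on $X_{t_1}$. By Lemma \ref{Lemma_Cap},
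$$\psi_\omega(G_t)\to0\quad\text{as }t\to t_1.$$

Second, move $\tilde y$ slightly to a general section $\tilde y'$ of $L$, and let $X_{t_2}$ be the corresponding member of $|\cO_X(d)|$. The system $|L|$ embeds $X\setminus\Sigma$, so $\omega$ vanishes on $X_{t_2}$ by Lemma \ref{Lemma_Lefschetz}. Since $d\tilde y\ne0$ along $G'$, this chain deforms into $\{\tilde y'=0\}$. Its image under $\mu$ is a cap on $X_{t_2}$. By Lemma \ref{Lemma_Cap} and \eqref{eqn_sum},
$$\psi_\omega(G_t)\to\omega(\gamma)\quad\text{as }t\to t_2.$$

Both $t_1$ and $t_2$ can be taken arbitrarily close to the point $t_0$ that defines $Y$. So $\psi_\omega(G_t)$ has no limit at $t_0$, and Proposition \ref{Prop_Obstruction} completes the proof of Theorem \ref{Thm_Large}. \qed

\section{Hypersurfaces}\label{Sec_Hyp}

\subsection{General Hypersurfaces}
We prove Theorem \ref{Thm_Hyp}(1). The Gauss map of a smooth hypersurface $X$ is finite, so each $X_t$ has isolated singularities. A general hyperplane section $S$ of $X_t$ is therefore smooth and misses them. The variety $X_t\setminus S$ is affine of dimension $2n-2$, so the Gysin map $H^{2n-3}(S)\to H^{2n-1}(X_t)$ is surjective. Hence
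$$b_{2n-1}(X_t)\le b_{2n-3}(S)=\frac{(d-1)^{2n-1}-(d-1)}{d}<\frac{(d-1)^{2n+1}-(d-1)}{d}=b_{2n-1}(X).$$
So the restriction $H^{2n-1}(X)\to H^{2n-1}(X_t)$ is never injective. If the Hodge structure is simple, the restriction is zero and Theorem \ref{Thm_Extension} applies.

The Hodge structure is simple for very general $X$, because the monodromy group of the universal family has finite index in the symplectic group \cite{Beauville}. The set of $X$ for which some restriction is nonzero is constructible. Since it omits the very general $X$, it lies in a proper closed subset. \qed

\subsection{A Section with Two Singular Points}
We turn to Theorem \ref{Thm_Hyp}(2). Use coordinates $(u:v:x:z)$ on $\PP^{2n}$, where $x=(x_1,\dots,x_m)$. Let
$$\Phi(w,x)=f_d(x)+wf_{d-2}(x)+\cdots$$
be a general weighted homogeneous polynomial of degree $d$, where $w$ has weight $2$ and each $x_i$ has weight $1$. Then $\{f_d=0\}\subseteq\PP^{m-1}$ is smooth. Also $\Phi$ has an isolated singularity, as one sees from the examples $w^{d/2}+\sum x_i^d$ and $w^{(d-1)/2}x_1+\sum x_i^d$. For a general form $Q$ of degree $d-1$, put
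$$X=\{\Phi(uv,x)+zQ=0\},\qquad Y=X\cap\{z=0\}.$$
The singular points of $Y$ are $p=(1:0:0:0)$ and $q=(0:1:0:0)$. Since $Q$ is nonzero at both, $X$ is smooth by Bertini's theorem.

Choose $\Phi$ close to a polynomial $\Phi^*$ for which $\{f_d=0\}$ has a node at a point $x^*$ with $f_{d-2}(x^*)\ne0$. The hypersurface $\Phi^*(uv,x)=0$ has a node at $(0:0:x^*)$, so the smooth locus of $Y$ contains a vanishing sphere. Apply Lemma \ref{Lemma_Node} to the hypersurfaces of degree $d$ in $\PP^{2n-1}$, and then Lemma \ref{Lemma_Monodromy}(2). This gives conditions (2) and (3) of Proposition \ref{Prop_Obstruction}.

Let $Z=\{\Phi=0\}\subseteq\PP(2,1,\dots,1)$, and let $Z^\circ$ be the smooth open subset where $w\ne0$ and $x\ne0$.

\begin{lemma}\label{Lemma_Z}
If $(n,d)\ne(2,3)$, there are $(2n-3)$-cycles $c,c'$ in $Z^\circ$ with $c\cdot c'\ne0$.
\end{lemma}

\begin{proof}
By \cite{Steenbrink}, $H^{n-1,n-2}(Z)$ is isomorphic to the part of degree $j=(n-1)d-2n$ of the Jacobian ring of $\Phi$. This ring has Hilbert series
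$$\frac{(1-T^{d-2})(1-T^{d-1})}{(1-T)(1-T^2)}\,(1+T+\dots+T^{d-2})^{2n-3}.$$
The first factor is a Gaussian binomial coefficient, so it has nonnegative coefficients and constant term $1$. Our assumption gives $0\le j\le(2n-3)(d-2)$. Hence $H^{2n-3}(Z)\ne0$.

The complement $Z\setminus Z^\circ$ consists of the smooth even-dimensional hypersurface $\{f_d=0\}$ and at most one more point. It has no odd cohomology, so $H_c^{2n-3}(Z^\circ)\to H^{2n-3}(Z)$ is surjective. Rational Poincar\'e duality on the orbifold $Z$ now gives $c$ and $c'$.
\end{proof}

Let $Y^\circ\subseteq Y$ be the open set where $uv\ne0$ and $x\ne0$. The map
$$\rho:Y^\circ\to Z^\circ,\qquad(u:v:x)\mapsto(uv:x)$$
is a principal bundle for the $\C^*$-action $(\lambda u:\lambda^{-1}v:x)$. Each fiber closes up to a conic through $p$ and $q$, and the function $u/v$ has degree two on it. The conics over $c$ and over $c'$ sweep out $(2n-1)$-cycles $\gamma$ and $\gamma'$ on $Y$.

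Write $\gamma=G+G'$, where $G$ is the part with $|u|\ge|v|$ and $G'$ is the part with $|u|\le|v|$. Both are caps, and $\beta=\partial G$ is a circle bundle over $c$. Let $\omega$ be the class given by intersection with $\gamma'$ in $X$. After replacing $c'$ by a multiple, it is integral.

\subsection{Limits Along Two Pencils}
Consider first the pencil $X_t=X\cap\{z=tu\}$. Its base locus is a cone over $\{f_d=0\}$ with vertex $q$, and the tangent hyperplane to $X$ at $q$ is $\{z=0\}$. So $X_t$ is smooth for small $t\ne0$. It meets $\gamma'$ only at $q$.

For a sufficiently small ball $B_q$ around $q$, the set $B_q\setminus X_t$ is homotopy equivalent to a circle. Since $n\ge2$, the Mayer-Vietoris sequence gives
$$H_{2n-1}\big((X\setminus X_t)\cup B_q\big)\cong H_{2n-1}(X\setminus X_t)=H^{2n-1}(X,X_t).$$
So $\gamma'$ determines a canonical lift of $\omega$, represented by a cycle that agrees with $\gamma'$ outside $B_q$. Being canonical, this lift is flat and single-valued in $t$. The same holds for the pencil $z=tv$, with $p$ in place of $q$.

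Fix a small $\varepsilon>0$. For $s\in[0,1]$, let $G_s$ and $G_s'$ be deformations of the two caps with a common boundary on the section
$$z=\varepsilon\big((1-s)u+sv\big).$$
We may take $G_1=G_0+A$, where $A$ is the chain traced by the boundary. The chain $G_0$ stays away from $q$, and $G_1'$ stays away from $p$. So by Lemma \ref{Lemma_Arc}, the limits of $\psi$ along the two pencils are
$$\gamma'\cdot G_0\qquad\text{and}\qquad\gamma'\cdot\gamma-\gamma'\cdot G_1'=\gamma'\cdot G_1.$$
These intersection numbers are defined because $\partial G_0$ and $\partial G_1$ miss $Y$. Their difference is $\gamma'\cdot A$.

Near $\beta$, the map $(u/v,z/v):X\to\C^2$ is a submersion. So we can identify $X$ near $\beta$ with an open subset of $Y^\circ\times\C$, in such a way that $u/v$ is preserved and the second coordinate is $z/v$. Then
$$A=\Big\{\Big(y,\ \varepsilon\big((1-s)\tfrac uv(y)+s\big)\Big):y\in\beta,\ s\in[0,1]\Big\}.$$
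Since $|u/v|=1$ on $\beta$, this chain meets $Y$ exactly where $s=1/2$ and $u/v=-1$, and the intersection is transverse. The map $u/v:\beta\to S^1$ has degree two on each circle, so $\rho_*[A\cap Y]=\pm2c$. Since $\gamma'\cap Y^\circ=\rho^{-1}(c')$, the projection formula gives
$$\gamma'\cdot A=\pm2\,c'\cdot c\ne0.$$
The two limits differ, and Proposition \ref{Prop_Obstruction} proves Theorem \ref{Thm_Hyp}(2). \qed

\section{Cubic Threefolds}\label{Sec_Cubic}

Let $X$ be a smooth cubic threefold. The lattice $\V_{t,\Z}$ is generated by differences of skew lines, on which $\Psi$ is the classical Abel-Jacobi map. The Abel-Jacobi map from the Fano surface of lines to $J$ is an immersion \cite{CG}. Each $X_t$ is a normal cubic surface, and such a surface contains finitely many lines unless it is a cone \cite[\S9.2]{Dolgachev}. The cones are the tangent sections at the Eckardt points, which are finite in number \cite{CG}.

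\subsection{Limits of Lines}
For an Eckardt point $e=(0:1:0)$, write
$$X=\{f(x)+zQ(x,u,z)=0\},\qquad x=(x_1,x_2,x_3),\quad Q(0,1,0)=1,$$
where $E=\{f=0\}\subseteq\PP^2$ is a smooth cubic curve. For $p\in E$, let $L_p\subseteq X$ be the line joining $e$ to $(p:0:0)$. The hyperplanes near $\{z=0\}$ are $z=a_0u+a(x)$, with $a$ a linear form.

Near its exceptional divisor, $\hat P$ is the quotient by $\C^*$ of the space of triples $(\tau,b,l)$, where $\tau,b\in\C$, $l$ is a linear form, and $(b,l)\ne0$. The map to $P$ is $(a_0,a)=(\tau^3b,\tau^2l)$. For $\tau\ne0$, the substitution $x=\tau\xi$ identifies the corresponding hyperplane section with
$$S_{\tau,b,l}:\quad f(\xi)+(bu+l(\xi))\,Q\big(\tau\xi,u,\tau^3(bu+l(\xi))\big)=0.$$
At $\tau=0$ this equation becomes
$$S_{0,b,l}:\quad f(\xi)+u^2l(\xi)+bu^3=0.$$
This surface is smooth along its plane section $\{u=0\}=E$, so it is normal. It is not a cone. Indeed, a vertex $(\xi_0:1)$ would force the derivative of $f$ in the direction $\xi_0$ to vanish identically. Then $\xi_0=0$, and so $(b,l)=0$. Hence $S_{0,b,l}$ contains finitely many lines, and each meets $\{u=0\}$ in one point of $E$.

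\begin{lemma}\label{Lemma_Lines}
Let $(\tau_j,b_j,l_j)\to(0,b,l)$ with $\tau_j\ne0$. Suppose that lines on $S_{\tau_j,b_j,l_j}$ converge to a line on $S_{0,b,l}$ that meets $E$ at $p$. Then the corresponding lines on $X$ converge to $L_p$.
\end{lemma}

\begin{proof}
The lines are spanned by points $(p_j:0)$ and $(q_j:1)$ with $p_j\to p$ and $q_j$ bounded. Their images on $X$ are spanned by $(p_j:0:\tau_j^2l_j(p_j))$ and $(\tau_jq_j:1:O(\tau_j^3))$.
\end{proof}

\begin{lemma}\label{Lemma_Vary}
Fix $l\ne0$. Consider all smooth surfaces $S_{0,b,l}$, $b\in\C$, and all pairs of skew lines on them, meeting $E$ at $p_1$ and $p_2$. Then $p_1-p_2$ takes infinitely many values in $\textup{Pic}^0(E)$.
\end{lemma}

\begin{proof}
The line $\xi=p+uq$ lies on $S_{0,b,l}$ if and only if
$$f(p)=0,\qquad df_p(q)=0,\qquad\tfrac12d^2f_p(q,q)+l(p)=0,\qquad f(q)+l(q)+b=0.$$
If $p\in E$ is not a flex, then $d^2f_p$ is nonzero on $\ker df_p$. So we can solve for $q$, and then for $b$. Only finitely many $b$ give singular surfaces, and these contain finitely many lines. Hence infinitely many $p$ occur on smooth surfaces.

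Suppose that the differences for skew pairs lie in a finite set. Any two lines on a smooth cubic surface are skew to a common third line, so the differences for all pairs lie in a finite set. Every line belongs to a triangle, and the three points of a triangle satisfy $p_1+p_2+p_3\sim h$. Then $3p_1-h=(p_1-p_2)+(p_1-p_3)$ lies in a finite set. This leaves finitely many $p_1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Cubic}}
At each point of $\hat P$, the lines on nearby smooth sections have finitely many possible limits on $X$. This is clear off the exceptional divisors, and on them it follows from Lemma \ref{Lemma_Lines}. On a fixed component of $\T$, every class is a sum of a bounded number of differences of lines. So if $\bar U$ maps to $\hat P$, then $\Psi$ has finitely many cluster values at each point of $\bar\T$. By connectedness it has only one, and $\Psi$ extends.

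For the converse, each fiber of $\T_v\to U$ consists of the $72$ roots, and their images define a map
$$\sigma:U\to\Sym^{72}J.$$
If $\Psi$ extends to $\bar\T_v$ over a normal completion $\bar U$, then $\sigma$ has finitely many cluster values at each point of $\bar U$. By connectedness and the Riemann extension theorem, $\sigma$ extends to a morphism on $\bar U$. In particular it extends to $\hat P$.

By Lemmas \ref{Lemma_Lines} and \ref{Lemma_Vary}, $\sigma$ is not constant on any exceptional divisor $\PP(3,2,2,2)$ of $\hat P$. These divisors have Picard number one, so $\sigma$ is finite on them. Thus $\hat P\to P\times\Sym^{72}J$ is finite, and $\hat P$ is the normalization of the closure of the graph of $\sigma$. Any normal completion to which $\sigma$ extends therefore maps to $\hat P$. \qed

\begin{remark}\label{Rem_Correction}
For fixed $l\ne0$, the curves $\tau\mapsto(\tau^3b,\tau^2l)$ have the same endpoint on the ordinary blow-up of $P$, for all $b$. By Lemmas \ref{Lemma_Lines} and \ref{Lemma_Vary}, $\Psi$ has infinitely many limits along their lifts to $\T_v$. So $\Psi$ does not extend to a finite cover of the ordinary blow-up. The proof of \cite[Proposition 5.9]{Zhang} considers limits along pencils only, and does not account for these curves.
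\end{remark}

\appendix

\section{Vanishing Cycles and Monodromy}

\begin{lemma}\label{Lemma_Node}
Suppose $X_{t_*}$ has a node $p$, and possibly other singularities. For $t\in U$ near $t_*$, the vanishing sphere of $X_t$ near $p$ is a primitive vanishing cycle.
\end{lemma}

\begin{proof}
Near $t_*$, the sections with a singular point near $p$ form a smooth branch of the dual hypersurface. Off this branch, the sphere is flat up to sign. A general point of the branch gives a section whose only singularity is a node, and we can approach that point from $t$ inside $U$. The two signs are exchanged by the Picard-Lefschetz reflection.
\end{proof}

\begin{lemma}\label{Lemma_Monodromy}
The monodromy group has finite index in the orthogonal group of $\V_{t,\Z}$ in the following cases.
\begin{itemize}
\item[(1)] $X$ is embedded by $|\cO_X(d)|$ with $d\gg0$.
\item[(2)] $X\subseteq\PP^{2n}$ is a smooth hypersurface of degree $d\ge3$.
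\end{itemize}
In case (2), the primitive vanishing cycles on $X_t$ are exactly those of the universal family of hypersurfaces of degree $d$ in $\PP^{2n-1}$.
\end{lemma}

\begin{proof}
The primitive vanishing cycles generate $\V_{t,\Z}$, their reflections generate the monodromy group, and they form one orbit \cite[Chapters 2 and 3]{Voisin}. Ebeling's theorem \cite[Chapter 5]{Ebeling} (see also \cite{Beauville}) applies to such a nondegenerate even vanishing lattice. It says that the group has finite index in the orthogonal group if the lattice contains the vanishing lattice of the singularity $U_{12}$, given by $x_1^3+x_2^3+x_3^4+x_4^2+\dots+x_{2n-1}^2$. For $d\gg0$, the system $|\cO_X(d)|$ separates jets of high order. So it has a member with this singularity and induces a versal deformation of it. This proves (1).

For the universal family in (2), finite index is proved in \cite{Beauville}. Let $\Delta$ be its set of primitive vanishing cycles, and let $\Delta_X\subseteq\Delta$ be the set coming from $X$. Fix the hyperplane, and let $X$ vary among smooth hypersurfaces transverse to it. A Lefschetz pencil persists under small deformations of $X$, so $\Delta_X$ is locally constant. The equations of these $X$ form a dense Zariski open subset of a vector bundle over the space of equations of smooth sections. Hence the projection to that space is surjective on fundamental groups, and $\Delta_X$ is stable under the universal monodromy group. Since $\Delta$ is one orbit, $\Delta_X=\Delta$, and the two groups coincide.
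\end{proof}

\section{Schnell's Completion}\label{App_Schnell}

Let $\mathcal M$ be the minimal extension of the flat bundle $\V\otimes\cO_U$ to a $\mathcal D$-module on $\bar U$. Let $\mathcal F\subseteq\mathcal M$ be the step of its Hodge filtration that extends $F^n\V$. The intersection form defines a holomorphic map
$$\epsilon:\T\to\textup{Spec}\,\Sym\,\mathcal F,\qquad\alpha\mapsto(\alpha,\cdot).$$
For $K\ge0$, let $\T(K)$ be the part of $\T$ where $|(\alpha,\alpha)|\le K$. Schnell \cite{Schnell} proves that $\T(K)$ is dense and open in a unique normal analytic space $\bar\T(K)$ to which $\epsilon$ extends as a finite map. The union of these spaces is $\bar\T$, and the preimage of $U$ in it is $\T$. For cubic threefolds $\mathcal F=0$, and $\bar\T$ is the normalization of $\bar U$ in $\T$.

\begin{lemma}\label{Lemma_Schnell}
\begin{itemize}
\item[(1)] Let $W$ be a normal analytic space mapping to $P$, in which the preimage $W^\circ$ of $U$ is dense. A single-valued flat section of $\V$ on $W^\circ$ has bounded norm near each point of $W$. In particular, $\|\alpha\|$ is bounded near each point of $\bar\T$.
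\item[(2)] If $B'\subseteq\bar U$ is open, then every section of $\T$ over $B'\cap U$ extends to a holomorphic map $B'\to\bar\T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), pass locally to a proper resolution of $W$ with normal crossing boundary and apply (N1). The last assertion concerns the tautological section on $\T$.

For (2), pairing with the section is a morphism of flat bundles $\V\otimes\cO\to\cO$ on $B'\cap U$. Minimal extension is functorial, so this extends to a morphism $\mathcal M|_{B'}\to\cO_{B'}$. Hence the composition of the section with $\epsilon$ extends holomorphically to $B'$. Since $\epsilon$ is finite on $\bar\T(K)$, the section itself extends by the Riemann extension theorem.
\end{proof}

\end{document}
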